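\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title[The Topological Nagata--Higman Theorem]{The Critical Exponent in the Topological Nagata--Higman Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46H05; Secondary 16R30, 16N40, 47A13}

\begin{abstract}
We prove that the estimate $\|x^n\|\le\exp(-n^\alpha)$, for large $n$ and all $x$ in the unit ball, forces a Banach algebra to be topologically nilpotent when $\alpha>2$, but not when $\alpha<2$. For algebras whose underlying space is a Hilbert space, we find an exact integral test for the rates of decay which force every finite set to have joint spectral radius zero.
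\end{abstract}

\maketitle

\section{Introduction}

The Nagata--Higman Theorem \cite{nag,hig} states that a complex algebra satisfying the identity $x^n=0$ is nilpotent. Higman showed that all products of length $2^n-1$ vanish, and Razmyslov \cite{raz} reduced this length to $n^2$. The corresponding problem for Banach algebras was taken up by Dixon \cite{dix}. Let $s_n$ be the supremum of $\|x^n\|$ over the unit ball. For a commutative algebra, the condition $s_n^{1/n}\to0$ is equivalent to topological nilpotence. For an arbitrary algebra, Dixon obtained topological nilpotence from a doubly exponential bound on $s_n$. Dixon and M\"uller \cite{dm} then showed that the condition $s_n^{1/n}\to0$ is not enough in general, by means of an example in which $\log(1/s_n)$ is of order $n\log n$. These results leave open the problem of how fast the powers must decrease in order for the algebra to be topologically nilpotent. A survey of the subject is given by M\"uller \cite{mul}.

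Our main result is that the critical rate is $s_n=\exp(-n^{2+o(1)})$. A Banach algebra is topologically nilpotent as soon as $s_n\le\exp(-n^2\log n)$ for infinitely many $n$, whereas for each $\delta>0$ there is a closed algebra of Hilbert space operators which is not topologically nilpotent and satisfies $s_n\le\exp(-n^2/(\log\log n)^{1+\delta})$ for all large $n$. For arbitrary Banach algebras we do not decide the rates lying between these two, such as $\exp(-n^2)$. For finite subsets of algebras whose underlying space is a Hilbert space, we obtain a complete answer: if $\varepsilon$ is nonincreasing, then the bound $s_n\le\exp(-n^2\varepsilon(n))$ forces the joint spectral radius to vanish precisely when $\int^\infty\varepsilon(t)\,dt/(t\log t)$ diverges.

\section{Preliminaries}

All algebras are complex and associative, and need not have an identity. The norm of a Banach algebra is submultiplicative. For a bounded subset $M$ of a Banach algebra $\A$, the joint spectral radius of Rota and Strang \cite{rs} is
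\[
\rho(M)=\lim_{n\to\infty}\sup\{\|x_1\cdots x_n\|^{1/n}:x_1,\dots,x_n\in M\}.
\]
By submultiplicativity, the limit is also the infimum. We write $\nu(\A)$ for the joint spectral radius of the closed unit ball, and we put
\[
s_n(\A)=\sup\{\|x^n\|:\|x\|\le1\}.
\]
The algebra is said to be topologically nilpotent if $\nu(\A)=0$. Following Shulman and Turovski\u{\i} \cite{st}, it is said to be finitely quasinilpotent if $\rho(M)=0$ for every finite set $M\subseteq\A$. The first property implies the second.

We call $\A$ Hilbertian if it is isomorphic, as a Banach space, to a Hilbert space. If the norm of $\A$ is a Hilbert space norm, then the operator $L_x$ of left multiplication by $x$ on the unitization $\mathbb{C}\oplus_2\A$ satisfies
\begin{equation}\label{regular}
\|x\|\le\|L_x\|\le\sqrt2\,\|x\|.
\end{equation}
Hence such an algebra is isomorphic to a closed algebra of Hilbert space operators.

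We denote the symmetric group on $n$ symbols by $\mathfrak{S}_n$. For elements $y_1,\dots,y_n$ of an algebra, let
\[
\Sym(y_1,\dots,y_n)=\sum_{\sigma\in\mathfrak{S}_n}y_{\sigma(1)}\cdots y_{\sigma(n)}.
\]
This is the average of $\eta_1\cdots\eta_n(\eta_1y_1+\dots+\eta_ny_n)^n$ over all choices of signs $\eta_i=\pm1$. In a Banach algebra, after normalizing the $y_i$, we therefore obtain
\begin{equation}\label{polar}
\|\Sym(y_1,\dots,y_n)\|\le n^ns_n(\A)\|y_1\|\cdots\|y_n\|.
\end{equation}

We need some standard facts about the representations of $\mathfrak{S}_n$, which can be found in \cite{sag}. The irreducible representations are indexed by the Young diagrams $\lambda$ with $n$ boxes, and tensoring with the sign character transposes the diagram. By the branching rule, the representation indexed by $\lambda$ has a nonzero vector fixed by $\mathfrak{S}_k$ if and only if the first row of $\lambda$ has at least $k$ boxes. A central element of the integral group ring acts in each irreducible representation as an algebraic integer, and this is an ordinary integer because the characters are rational.

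\section{Symmetrization of a Product}

In this section we fix $n\ge1$ and put $N=n^2$. By a type we mean a tuple of integers $\m=(m_0,\dots,m_{n+1})$ with sum $N$, such that $m_0,m_{n+1}\ge0$ and $m_1,\dots,m_n\ge1$. There are $\binom{N+1}{n+1}$ types.

Let $W$ be the set of words in which each of the letters $1,\dots,N$ occurs exactly once, and let $F$ be a function from $W$ to a Hilbert space. Given a type $\m$ and a word $w\in W$, write $w=w_0w_1\cdots w_{n+1}$, where $w_i$ has length $m_i$, and define
\[
F_{\m}(w)=\sum_{\sigma\in\mathfrak{S}_n}F(w_0w_{\sigma(1)}\cdots w_{\sigma(n)}w_{n+1}).
\]
Razmyslov's bound amounts to the statement that $F=0$ whenever every $F_{\m}$ is zero. His proof \cite{raz} uses trace identities, in which a word is represented by a cycle. The next lemma is a quantitative form of that argument.

\begin{lemma}\label{gap}
Let $F$ be a function from $W$ to a Hilbert space. Then
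\[
\sum_{w\in W}\|F(w)\|^2\le2\sum_{\m}\sum_{w\in W}\|F_{\m}(w)\|^2.
\]
\end{lemma}

\begin{proof}
By taking coordinates, we may suppose that $F$ is scalar valued. Let $G$ be the group of permutations of $\{0,1,\dots,N\}$, and call a permutation long if it is a cycle of length $N+1$. Identify the word $i_1\cdots i_N$ with the long permutation $(0\,i_1\,\cdots\,i_N)$, and extend $F$ by zero to an element of $\ell^2(G)$.

For a set $S\subseteq\{0,\dots,N\}$ with $n+1$ elements, let $G_S$ be the subgroup fixing each point outside $S$, and define an operator on $\ell^2(G)$ by
\[
(B_Sf)(\pi)=\sum_{\sigma\in G_S}f(\pi\sigma).
\]
Then $B_S$ is $(n+1)!$ times the orthogonal projection onto the functions which are constant on the cosets $\pi G_S$. Hence $T=\sum_SB_S$ is positive, and
\begin{equation}\label{cosets}
\langle TF,F\rangle=\sum_S\sum_{C\in G/G_S}\Bigl|\sum_{\pi\in C}F(\pi)\Bigr|^2.
\end{equation}

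Consider a pair $(S,C)$ for which $C$ contains a long permutation $w$. Cutting the word $0w$ after each element of $S$ divides it into pieces $0w_0,w_1,\dots,w_{n+1}$, and so determines a type $\m$. The coset $C$ consists of the permutations which agree with $w$ outside $S$. Its long elements are therefore obtained by arranging the $n+1$ paths $w_{n+1}0w_0,w_1,\dots,w_n$ in a cycle, and the sum of $F$ over $C$ is $F_{\m}(w)$. Since $(S,C)$ can be recovered from $(\m,w)$, it follows from \eqref{cosets} that
\[
\langle TF,F\rangle\le\sum_{\m}\sum_{w\in W}|F_{\m}(w)|^2.
\]

It remains to show that $\|F\|^2\le2\langle TF,F\rangle$. Let $P_\lambda$ be the projection onto the isotypic component of $\ell^2(G)$ indexed by $\lambda$. The operator $T$ is convolution by a central element of the integral group ring, so it acts on this component as a nonnegative integer. If the first row of $\lambda$ has length $\lambda_1\ge n+1$, then the $B_S$ are nonzero on the component, and the integer is at least one. Thus
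\[
\langle TF,F\rangle\ge\sum_{\lambda_1\ge n+1}\|P_\lambda F\|^2.
\]
Multiplication by the sign character is a unitary operator which interchanges the components indexed by $\lambda$ and by its transpose $\lambda'$. All long permutations have the same sign, so this operator sends $F$ to $\pm F$, and $\|P_\lambda F\|=\|P_{\lambda'}F\|$. Every diagram with $n^2+1$ boxes has a row or a column of length at least $n+1$. The last sum is therefore at least $\|F\|^2/2$.
\end{proof}

To apply this in a Banach algebra, put
\[
c_n=n^n\Bigl(2\binom{N+1}{n+1}\Bigr)^{1/2},
\]
and note that $\log c_n=O(n\log n)$. Given elements $a_1,\dots,a_r$ and a word $z=z_1\cdots z_m$ in the letters $1,\dots,r$, we write $|z|=m$ and $a_z=a_{z_1}\cdots a_{z_m}$. We also set
\begin{equation}\label{qdef}
q_0=1,\qquad q_m=\Bigl(\sum_{|z|=m}\|a_z\|^2\Bigr)^{1/2}\quad(m\ge1).
\end{equation}
Clearly $q_{l+m}\le q_lq_m$.

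\begin{lemma}\label{estimates}
Let $\A$ be a Banach algebra.
\begin{enumerate}
\item[(a)] If $x_1,\dots,x_N$ lie in the unit ball of $\A$, then
\[
\|x_1\cdots x_N\|\le c_n\sqrt{N!}\,s_n(\A).
\]
\item[(b)] If $a_1,\dots,a_r\in\A$, and $\Phi$ is a linear contraction from $\A$ to a Hilbert space, then
\[
\Bigl(\sum_{|z|=N}\|\Phi(a_z)\|^2\Bigr)^{1/2}\le c_ns_n(\A)\max_{\m}\prod_{i=0}^{n+1}q_{m_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a functional $\Phi$ of norm at most one with $\Phi(x_1\cdots x_N)=\|x_1\cdots x_N\|$, and let $F(i_1\cdots i_N)=\Phi(x_{i_1}\cdots x_{i_N})$. By \eqref{polar}, $|F_{\m}(w)|\le n^ns_n(\A)$ for every $\m$ and $w$. The assertion follows from Lemma \ref{gap}, on retaining a single term on the left.

For (b), let $z$ be a word of length $N$. For $w=i_1\cdots i_N\in W$, write $z\circ w=z_{i_1}\cdots z_{i_N}$ and $F^z(w)=\Phi(a_{z\circ w})$. For fixed $w$, the map $z\mapsto z\circ w$ permutes the words of length $N$. Hence
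\[
\sum_z\|F^z(w)\|^2=\sum_z\|\Phi(a_z)\|^2,
\]
and, by \eqref{polar},
\[
\sum_z\|F^z_{\m}(w)\|^2\le n^{2n}s_n(\A)^2\prod_{i=0}^{n+1}q_{m_i}^2.
\]
Now apply Lemma \ref{gap} to each $F^z$, sum over $z$, and divide by $N!$.
\end{proof}

\section{Construction of a Graded Algebra}

We next construct an algebra of exponential growth in which a great many symmetrized products vanish. Call a tuple $(m_1,\dots,m_n)$ of positive integers short if
\[
\max_im_i\le n^6\qquad\text{and}\qquad\sum_{i=1}^n\min(m_i,n^{3/2})\le\frac{n^2}{200}.
\]
The second condition implies that $n\ge200$.

Let $\F=\bigoplus_{m\ge0}\F_m$ be the free unital algebra on twelve generators, graded by degree. Let $\I=\bigoplus_m\I_m$ be the ideal generated by the elements $\Sym(y_1,\dots,y_n)$, where $(m_1,\dots,m_n)$ runs through all short tuples and $y_i\in\F_{m_i}$. Put $\R=\F/\I$, and let $d_m$ be the dimension of $\R_m=\F_m/\I_m$. Then $d_0=1$, $d_1=12$, and $d_{p+q}\le d_pd_q$.

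We bound $d_m$ from below by counting relations, as in the work of Golod and Shafarevich \cite{gs,gol} and in Higman's lower bound for the index of nilpotence \cite{hig}. Here the relations must be counted in terms of the $d_m$ themselves, rather than the dimensions of the $\F_m$. The resulting induction is a linear analogue of a counting method used by Rosenfeld \cite{ros} for nonrepetitive colorings.

\begin{lemma}\label{growth}
For all $p,q\ge0$, we have $d_{p+q}\ge d_pd_q/2$. In particular, $d_m\ge6^m$ for all $m$.
\end{lemma}

\begin{proof}
For each $m$, choose a set $V_m$ of words of length $m$ whose images form a basis of $\R_m$. By a relator we mean a multiset $\{v_1,\dots,v_n\}$, with $v_i\in V_{m_i}$, for which $(m_1,\dots,m_n)$ is short. Its degree is $m_1+\dots+m_n$, and its value is $\Sym(v_1,\dots,v_n)$. Since $\F_m$ is spanned by $V_m$ and $\I_m$, and since each $m_i$ is less than the degree, induction on the degree shows that the values of the relators generate $\I$. Let $r_k$ be the number of relators of degree $k$.

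We prove the inequality by induction on $D=p+q$, and we may suppose that $p,q\ge1$. The induction hypothesis gives $d_m\ge6d_{m-1}$, and hence $d_m\ge12$, for $1\le m<D$.

The space $\F_D/(\I_p\F_q+\F_p\I_q)$ has dimension $d_pd_q$. The image of $\I_D$ in it is spanned by the elements $ugv$, where $u$ and $v$ are words and $g$ is the value of a relator. Such an element has image zero unless $|u|=p-i$ and $|v|=q-j$ for some $i,j\ge1$. In that case, its image depends only on the classes of $u$ and $v$ in $\R$, so we need only take $u\in V_{p-i}$ and $v\in V_{q-j}$. By the induction hypothesis, $d_{p-i}\le2d_p/d_i$ and $d_{q-j}\le2d_q/d_j$. Therefore
\begin{equation}\label{straddle}
d_D\ge d_pd_q-\sum_{i=1}^p\sum_{j=1}^qd_{p-i}d_{q-j}r_{i+j}
\ge d_pd_q\Bigl(1-4\sum_{i=1}^p\sum_{j=1}^q\frac{r_{i+j}}{d_id_j}\Bigr).
\end{equation}

Suppose that $m_1+\dots+m_n=i+j$, with $i$ and $j$ as in this sum. Lay out intervals of lengths $m_1,\dots,m_n$ consecutively, and cut at the point $i$. At most one interval is divided, say into parts of lengths $m'$ and $m''$, and $d_{m'+m''}\le d_{m'}d_{m''}$. Applying the induction hypothesis repeatedly on each side of the cut, we obtain
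\[
d_{m_1}\cdots d_{m_n}\le2^nd_id_j.
\]
A relator with $n$ members has degree at most $n^7$, so it is counted for at most $n^7$ pairs $(i,j)$. It follows that
\begin{equation}\label{total}
\sum_{i=1}^p\sum_{j=1}^q\frac{r_{i+j}}{d_id_j}\le\sum_{n\ge200}n^7Z_n,
\qquad Z_n=\sum_{\{v_1,\dots,v_n\}}\ \prod_{l=1}^n\frac2{d_{|v_l|}},
\end{equation}
where $Z_n$ is a sum over the relators with $n$ members and degree at most $D$.

Fix $n\ge200$, and put $t_m=\exp(-48\min(m,n^{3/2})/n)$. For a short tuple, we have $t_{m_1}\cdots t_{m_n}\ge e^{-n/4}$. Moreover,
\[
12\sum_{m=1}^{n^6}t_m\le12\Bigl(\frac n{48}+n^6e^{-48\sqrt n}\Bigr)\le\frac n4+1.
\]
Each term of $Z_n$ is at most $3^{-n}e^{n/4}\prod_l(6t_{|v_l|}/d_{|v_l|})$. We enlarge the sum of these products to a sum over all finite multisets of words from the sets $V_m$ with $1\le m\le\min(n^6,D-1)$. For these $m$ we have $6t_m/d_m\le1/2$. Since $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$, this gives
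\[
Z_n\le3^{-n}e^{n/4}\prod_m\Bigl(1-\frac{6t_m}{d_m}\Bigr)^{-d_m}
\le3^{-n}e^{n/2+1}\le e^{-n/2}.
\]
Finally, $\sum_{n\ge200}n^7e^{-n/2}<1/8$, so \eqref{straddle} and \eqref{total} show that $d_D\ge d_pd_q/2$.
\end{proof}

The defining relations of $\R$ restrict the degree of every factor. The following lemma removes this restriction for one of them.

\begin{lemma}\label{vanish}
Let $n\ge729$, and let $y_i\in\R_{m_i}$ with $m_i\ge1$, for $1\le i\le n$. Suppose that at most one $m_i$ exceeds $n^5$, and that $\sum_i\min(m_i,n^{3/2})\le n^2/2000$. Then $\Sym(y_1,\dots,y_n)=0$.
\end{lemma}

\begin{proof}
We may suppose that $m_i\le n^5$ for $i<n$. Grouping the terms according to the factors which precede $y_n$ gives
\[
\Sym(y_1,\dots,y_n)=\sum_{J\sqcup K=\{1,\dots,n-1\}}\Sym\bigl((y_i)_{i\in J}\bigr)\,y_n\,\Sym\bigl((y_i)_{i\in K}\bigr),
\]
where an empty symmetrized product is $1$. In each term, one of the sets $J$ and $K$ has $l\ge n/3$ elements. Since $n^5\le l^6$, $l^{3/2}\le n^{3/2}$ and $n^2/2000\le l^2/200$, the corresponding tuple of degrees is short. Hence every term is zero.
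\end{proof}

\section{The Main Result}

We begin with the conditions which are sufficient in every Banach algebra. The proof uses the renorming device of Rota and Strang \cite{rs}.

\begin{theorem}\label{sufficient}
Let $\A$ be a Banach algebra.
\begin{enumerate}
\item[(a)] If $\liminf n\,s_n(\A)^{1/n^2}<\sqrt e$, then $\A$ is topologically nilpotent.
\item[(b)] If $\liminf s_n(\A)^{1/n^2}=0$, then $\A$ is finitely quasinilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta=\liminf n\,s_n(\A)^{1/n^2}$. With $N=n^2$, we have $c_n^{1/N}\to1$ and $(N!)^{1/(2N)}\sim n/\sqrt e$. By Lemma \ref{estimates}(a),
\begin{equation}\label{nubound}
\nu(\A)\le\beta/\sqrt e.
\end{equation}
Suppose that $\nu(\A)>0$. Let $B$ be the unit ball, and let $t>\nu(\A)$. The semigroup generated by $t^{-1}B$ is bounded, so its closed absolutely convex hull $K$ is a semigroup satisfying $t^{-1}B\subseteq K\subseteq CB$ for some $C$. Hence $K$ is the unit ball of an equivalent algebra norm. For the renormed algebra $\A'$, we have
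\[
\nu(\A')\ge\nu(\A)/t,\qquad s_n(\A')\le tC^ns_n(\A).
\]
Applying \eqref{nubound} to $\A'$ gives $\nu(\A)/t\le\beta/\sqrt e$. Letting $t$ decrease to $\nu(\A)$, we obtain $\beta\ge\sqrt e$. This proves (a).

For (b), let $M=\{a_1,\dots,a_r\}$. Taking $\Phi$ to be a norming functional in Lemma \ref{estimates}(b), we see that $\|a_z\|\le c_ns_n(\A)q_1^N$ whenever $|z|=N$. Therefore $\rho(M)\le q_1\liminf s_n(\A)^{1/n^2}=0$.
\end{proof}

By a rate we mean a nonincreasing function $\varepsilon:[2,\infty)\to(0,\infty)$. We write
\[
I(\varepsilon)=\int_2^\infty\frac{\varepsilon(t)}{t\log t}\,dt.
\]
In a Hilbertian algebra, the same sequence $(q_m)$ appears on both sides of Lemma \ref{estimates}(b). This allows us to add up the gains made at different scales.

\begin{theorem}\label{hilbert}
Let $\varepsilon$ be a rate with $I(\varepsilon)=\infty$, and let $\A$ be a Hilbertian Banach algebra such that $s_n(\A)\le\exp(-n^2\varepsilon(n))$ for all large $n$. Then $\A$ is finitely quasinilpotent.
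\end{theorem}

\begin{proof}
Suppose that $\{a_1,\dots,a_r\}$ has positive joint spectral radius, and define $q_m$ by \eqref{qdef}. Then $\inf_{m\ge1}q_m^{1/m}>0$. After multiplying the $a_i$ by a common scalar, we may suppose that this infimum is $1$. The function $h(m)=\log q_m$ is then nonnegative and subadditive. For $t\ge1$, let
\[
\psi(t)=\sup_{m\ge t}\frac{h(m)}m,
\]
so that $0\le\psi(t)\le h(1)$.

Let $n$ be large, and put $N=n^2$. By considering the cases $m\ge\sqrt n$ and $m<\sqrt n$, we see that
\[
h(m)\le m\psi(\sqrt n)+\sqrt n\,h(1)
\]
for all $m\ge0$. There is a contraction $\Phi$ from $\A$ to a Hilbert space, and a constant $C$, such that $\|x\|\le C\|\Phi(x)\|$ for all $x$. Lemma \ref{estimates}(b) now gives
\[
h(N)\le\log(Cc_n)-N\varepsilon(n)+N\psi(\sqrt n)+(n+2)\sqrt n\,h(1).
\]
If $m\ge n^4$, then dividing $m$ by $N$ with remainder and using subadditivity gives $h(m)/m\le h(N)/N+h(1)/n^2$. Hence there is a constant $C'$ such that, for all large $n$,
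\[
\varepsilon(n)\le\psi(\sqrt n)-\psi(n^4)+C'n^{-1/2}.
\]

Take $n_k=4^{8^k}$. Then $\sqrt{n_{k+1}}=n_k^4$, so these inequalities telescope, and $\sum_k\varepsilon(n_k)<\infty$. But
\[
\int_{n_k}^{n_{k+1}}\frac{\varepsilon(t)}{t\log t}\,dt\le\varepsilon(n_k)\log8,
\]
which contradicts $I(\varepsilon)=\infty$.
\end{proof}

To prove the converse, we complete the algebra $\R$ of the previous section. We use the quotient Hilbert space norms familiar from the theory of subproduct systems \cite{ss}, together with a weight adapted to the rate.

\begin{theorem}\label{example}
Let $\varepsilon$ be a rate with $I(\varepsilon)<\infty$. Then there is a closed Hilbertian algebra $\A$ of operators on a Hilbert space which satisfies $s_n(\A)\le\exp(-n^2\varepsilon(n))$ for all $n\ge2$, and which contains a finite set of positive joint spectral radius.
\end{theorem}

\begin{proof}
Replacing $\varepsilon(t)$ by $\max(\varepsilon(t),t^{-1/2})$, we may suppose that $\varepsilon(t)\ge t^{-1/2}$. For $j\ge0$, let $b_j=\exp((5/4)^j)$. The integral of $1/(t\log t)$ over $[b_{j-1},b_j]$ is $\log(5/4)$, so $\sum_{j\ge1}\varepsilon(b_j)<\infty$. We may therefore define
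\[
\phi(m)=\sqrt m+12000\sum_{j\ge1}\varepsilon(b_j)\min(m,b_j^2).
\]
For a tuple $\m=(m_1,\dots,m_n)$ of positive integers with sum $|\m|$, let
\[
g(\m)=\sum_{i=1}^n\phi(m_i)-\phi(|\m|).
\]
Every summand in the definition of $\phi$ is subadditive, and so makes a nonnegative contribution to $g$. If $m_l$ is a largest entry of $\m$, then concavity gives $\sqrt{|\m|}\le\sqrt{m_l}+\sum_{i\ne l}m_i/(2\sqrt{m_l})$. Hence
\begin{equation}\label{root}
g(\m)\ge\frac12\sum_{i\ne l}\sqrt{m_i}.
\end{equation}

Give $\F_m$ the inner product for which the words are orthonormal, and let $|\cdot|$ be the quotient norm on $\R_m$. This is a Hilbert space norm, and $|xy|\le|x||y|$ for homogeneous $x,y\in\R$. Let $\mathcal{B}$ be the Hilbert space of formal sums $x=\sum_{m\ge1}x_m$, with $x_m\in\R_m$, such that
\[
\|x\|_0^2=\sum_{m\ge1}e^{2\phi(m)}|x_m|^2<\infty.
\]
Formal sums are multiplied degree by degree. By the Cauchy--Schwarz inequality,
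\[
e^{2\phi(k)}|(xy)_k|^2\le\Bigl(\sum_{i+j=k}e^{-2g(i,j)}\Bigr)\Bigl(\sum_{i+j=k}e^{2\phi(i)}|x_i|^2e^{2\phi(j)}|y_j|^2\Bigr).
\]
By \eqref{root}, the first factor is at most $2\sum_{m\ge1}e^{-\sqrt m}\le4$. Summing over $k$ gives $\|xy\|_0\le2\|x\|_0\|y\|_0$. Hence $\mathcal{B}$ is a Banach algebra under the norm $\gamma\|\cdot\|_0$, for any $\gamma\ge2$.

Let $M\subseteq\mathcal{B}$ be the set of the twelve generators. The sum of the squares of the quotient norms of the $12^m$ words of length $m$ is the trace of the orthogonal projection of $\F_m$ onto $\I_m^\perp$, which is $d_m$. By Lemma \ref{growth}, one of these words has quotient norm at least $2^{-m/2}$. Since $\phi\ge0$, it follows that $\rho(M)\ge2^{-1/2}$.

We now estimate the powers. Let $E_n$ be the set of $n$-tuples $\m$ of positive integers such that either two entries exceed $n^5$, or $\sum_i\min(m_i,n^{3/2})>n^2/2000$. We claim that, for all large $n$,
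\begin{equation}\label{gain}
g(\m)\ge3n^2\varepsilon(n)\qquad(\m\in E_n).
\end{equation}
If two entries exceed $n^5$, then \eqref{root} gives $g(\m)\ge n^{5/2}/2$, which suffices because $\varepsilon$ is bounded. In the other case, let $j$ be the least index with $b_j^2\ge n^{3/2}$. For large $n$ we have $j\ge1$, and then $b_j^2=(b_{j-1}^2)^{5/4}<n^{15/8}$. In particular, $\varepsilon(b_j)\ge\varepsilon(n)$. Retaining only the contribution of this index, we get
\[
g(\m)\ge12000\,\varepsilon(b_j)\Bigl(\sum_i\min(m_i,b_j^2)-b_j^2\Bigr)
\ge12000\,\varepsilon(b_j)\Bigl(\frac{n^2}{2000}-n^{15/8}\Bigr).
\]
For large $n$ the last bracket is at least $n^2/4000$, and \eqref{gain} follows.

A tuple with a given sum is determined by the position of a largest entry and by its other entries. Hence \eqref{root} implies that, for every $k$,
\[
\sum_{|\m|=k}e^{-g(\m)}\le n\Bigl(\sum_{m\ge1}e^{-\sqrt m/2}\Bigr)^{n-1}\le n8^{n-1}.
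\]
Combining this with \eqref{gain} and the inequality $n^2\varepsilon(n)\ge n^{3/2}$, we find that, for all large $n$ and all $k$,
\begin{equation}\label{mass}
\sum_{\m\in E_n,\ |\m|=k}e^{-2g(\m)}\le n8^{n-1}e^{-3n^2\varepsilon(n)}\le e^{-2n^2\varepsilon(n)}.
\end{equation}

For $x\in\mathcal{B}$, the component of degree $k$ of $x^n$ is
\[
(x^n)_k=\frac1{n!}\sum_{|\m|=k}\Sym(x_{m_1},\dots,x_{m_n}).
\]
When $n\ge729$, only the tuples in $E_n$ contribute, by Lemma \ref{vanish}. Therefore
\[
e^{\phi(k)}|(x^n)_k|\le\sum_{\m\in E_n,\ |\m|=k}e^{-g(\m)}\prod_{i=1}^ne^{\phi(m_i)}|x_{m_i}|.
\]
We apply the Cauchy--Schwarz inequality and \eqref{mass}, and then sum the squares over $k$. This shows that, for all large $n$,
\[
\|x^n\|_0\le e^{-n^2\varepsilon(n)}\|x\|_0^n\qquad(x\in\mathcal{B}).
\]

Passing from $\|\cdot\|_0$ to $\gamma\|\cdot\|_0$ divides the supremum of the norms of the $n$th powers over the unit ball by $\gamma^{n-1}$. We may thus choose $\gamma\ge2$ so that $s_n(\mathcal{B})\le\frac12\exp(-n^2\varepsilon(n))$ for every $n\ge2$. By \eqref{regular}, the algebra $\A=\{L_x:x\in\mathcal{B}\}$, with the operator norm, is closed and Hilbertian, and $s_n(\A)\le\sqrt2\,s_n(\mathcal{B})$. The image of $M$ in $\A$ has the same joint spectral radius as $M$, so $\A$ has the required properties.
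\end{proof}

Theorems \ref{hilbert} and \ref{example} together give the integral test stated in the introduction. We conclude with the result for topological nilpotence.

\begin{theorem}
A Banach algebra $\A$ is topologically nilpotent if $s_n(\A)\le\exp(-n^2\log n)$ for infinitely many $n$. For every $\delta>0$, there is a closed algebra $\A$ of Hilbert space operators which is not topologically nilpotent, and which satisfies
\[
s_n(\A)\le\exp\Bigl(-\frac{n^2}{(\log\log n)^{1+\delta}}\Bigr)
\]
for all large $n$. In particular, the condition that $s_n(\A)\le\exp(-n^\alpha)$ for all large $n$ implies topological nilpotence if $\alpha>2$, and does not imply it if $\alpha<2$.
\end{theorem}

\begin{proof}
The first hypothesis gives $\liminf n\,s_n(\A)^{1/n^2}\le1<\sqrt e$, so Theorem \ref{sufficient}(a) applies. For the second assertion, let $\varepsilon(t)=(\log\log\max(t,16))^{-1-\delta}$. The substitution $u=\log\log t$ shows that $I(\varepsilon)<\infty$. The algebra given by Theorem \ref{example} contains a bounded set of positive joint spectral radius, and hence is not topologically nilpotent. The last assertion follows by comparing $n^\alpha$ with $n^2\log n$ and with $n^2/(\log\log n)^{1+\delta}$.
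\end{proof}

\end{document}
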